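\documentclass[a4paper, 11pt, reqno]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\trop{\mathbb{T}}
\newcommand\ut[1]{\mathcal{UT}_{#1}(\trop)}
\newcommand\sd{\mathbin{\triangle}}

\begin{document}
\title[Leading terms and tropical matrix identities]{Leading terms and the Structural Theorem for upper triangular tropical matrix identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Structural Theorem of Johnson and Tran, by which the words on two letters that are equivalent to a given word in the semigroup $\ut{2}$ of upper triangular tropical matrices form an interval in a lattice of staircase paths. The proof uses no polytopes and no convexity. To each word we attach an ordinary polynomial, and both parts of the theorem are read off from a factorisation of the difference of two such polynomials. The same factorisation shows that an identity can be tested one cell at a time. This leads to closed formulas for the least and greatest word in each class, which can be evaluated in linear time.
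\end{abstract}

\maketitle

\section{Introduction}
Let $\trop=\mathbb{R}\cup\{-\infty\}$ be the tropical semifield, whose sum is the maximum and whose product is ordinary addition, and let $\ut{2}$ be the multiplicative semigroup of $2\times 2$ matrices $M$ over $\trop$ with $M_{21}=-\infty$. For words $w,v\in\{a,b\}^+$, the notation $w\sim_2 v$ means that $\varphi(w)=\varphi(v)$ for every morphism $\varphi:\{a,b\}^+\to\ut{2}$. Izhakian and Margolis \cite{IM10} showed that $\ut{2}$ satisfies Adjan's identity for the bicyclic monoid \cite{A66}. Daviaud, Johnson and Kambites \cite{DJK17} then characterised the identities of $\ut{2}$ by tropical polynomials, and proved that they coincide with those of the bicyclic monoid, which Pastijn \cite{P06} had described in polyhedral terms.

Johnson and Tran \cite{JT} discovered that the classes of $\sim_2$ have a simple shape. Let $W(\ell_a,\ell_b)$ consist of the words in which $a$ occurs $\ell_a$ times and $b$ occurs $\ell_b$ times. Reading $a$ as a step East and $b$ as a step North turns each such word into a path from $(0,0)$ to $(\ell_a,\ell_b)$. Put $w\preceq v$ when the path of $w$ lies weakly below that of $v$. This order is a lattice, with join $\vee$ and meet $\wedge$.

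\begin{theorem}[Structural Theorem {\cite[Theorem 1.1]{JT}}]\label{thm:structural}
Let $w,u,v\in W(\ell_a,\ell_b)$ and suppose that $w\sim_2 v$. Then
\begin{itemize}
\item[(i)] $w\sim_2 u$ whenever $w\preceq u\preceq v$;
\item[(ii)] $w\sim_2 w\vee v\sim_2 w\wedge v$.
\end{itemize}
\end{theorem}

In this note we derive Theorem \ref{thm:structural} by passing to a ring, where one can subtract. The corner entry of $\varphi(w)$ is a weighted degree of an ordinary polynomial $P_w$, and for generic weights $\varphi(w)=\varphi(v)$ says that the leading terms cancel in $P_w-P_v$. This difference is a fixed polynomial times a signed sum of monomials, one for each cell between the two paths. Its degree therefore cannot increase when that set of cells shrinks, and this gives (i) and (ii) together.

The argument also describes the classes explicitly. Following \cite{JT}, let $A$ and $B$ be the convex hulls of the starting points of the East steps and of the North steps of $w$, respectively. Let $A^\circ$ and $B^\circ$ be these polygons with their vertices (and only their vertices) removed. We name each unit cell by its lower left corner.

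\begin{theorem}\label{thm:cells}
Let $w,v\in W(\ell_a,\ell_b)$. Then $w\sim_2 v$ if and only if every cell $(i,j)$ between the paths of $w$ and $v$ satisfies
\begin{equation}\label{eqn:free}
(i,j),\,(i,j+1)\in A^\circ\quad\mbox{and}\quad (i,j),\,(i+1,j)\in B^\circ.
\end{equation}
The least and greatest words equivalent to $w$ are given by \eqref{eqn:minmax} below, and can be computed in $O(\ell_a+\ell_b)$ arithmetic operations.
\end{theorem}

The only earlier proof of Theorem \ref{thm:structural} that we know is the one in \cite{JT}. It starts from the criterion of \cite{DJK17}, converts equality of tropical polynomial functions into equality of Newton polytopes, and identifies these polytopes with $A$ and $B$. Each part of the theorem is then checked by two inclusions for each polygon. Our proof dispenses with the criterion and the polygons, and treats neither the two parts nor the two letters separately. A linear-time construction of the extremal words is also due to Johnson and Tran \cite[Theorem 4.9 and Section 5]{JT}. They build the path segment by segment, and justify this by an induction with three cases in the base step and three in the inductive step. Here it is replaced by a running minimum.

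Our ingredients are classical. The normalisation of the matrices and the formula for the corner entry appear in \cite[Lemmas 2.5 and 3.1]{DJK17}, and reading tropical values as degrees is standard \cite{MS15}. The polynomial $P_w$ is the corner entry in the Magnus representation \cite{M39}, and is made up of the abelianised Fox derivatives of $w$ \cite{F53}. Lemma \ref{lem:factor} is a special case of the known relation between that representation and the winding numbers of a closed lattice path; see Conway and Lagarias \cite[Section 5]{CL90} for these winding numbers and Barmak \cite{B19} for the relation. What we add is its application to tropical identities. All of these facts are proved below in the form in which they are used.

Section \ref{sec:background} expresses $\sim_2$ as a cancellation of leading terms, and Section \ref{sec:main} completes the proof of Theorem \ref{thm:structural}. Polygons enter only in Section \ref{sec:classes}, where we prove Theorem \ref{thm:cells}. A summary follows in Section \ref{sec:summary}.

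\subsection*{Notations}
Write $W=W(\ell_a,\ell_b)$. We assume $\ell_a,\ell_b\geq1$, since otherwise $W$ has at most one element. A \emph{cell} is a pair of integers $(i,j)$ with $0\leq i<\ell_a$ and $0\leq j<\ell_b$. The \emph{height} $\alpha_i^w$ is the number of $b$'s before the $(i+1)$th $a$ of $w$. Heights identify $W$ with the non-decreasing sequences of length $\ell_a$ in $\{0,\ldots,\ell_b\}$, ordered componentwise. Let $D(w)=\{(i,j):0\leq j<\alpha^w_i\}$ be the set of cells below the path of $w$. Then $D$ turns $\preceq,\vee,\wedge$ into $\subseteq,\cup,\cap$, and the cells between the paths of $w$ and $v$ form the symmetric difference $D(w)\sd D(v)$.

\section{Background}\label{sec:background}
Label the East step starting at $(i,j)$ by the monomial $sx^iy^j$, and the North step starting there by $tx^iy^j$. Let $P_w\in\mathbb{Z}[x,y,s,t]$ be the sum of the labels along the path of $w$. For instance, $P_{ab}=s+tx$ and $P_{ba}=t+sy$. Different steps have different labels, so every term of $P_w$ has coefficient $1$.

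Call a morphism $\varphi$ \emph{generic} if
\[
\varphi(a)=\begin{pmatrix}\xi&\sigma\\-\infty&0\end{pmatrix},\qquad
\varphi(b)=\begin{pmatrix}\eta&\tau\\-\infty&0\end{pmatrix},
\]
where $\xi,\eta,\sigma,\tau\in\mathbb{R}$ are linearly independent over $\mathbb{Q}$. Give $x,y,s,t$ the weights $\xi,\eta,\sigma,\tau$, and let $\deg_\varphi f$ be the largest total weight of a monomial of $f$, with $\deg_\varphi0=-\infty$. Distinct monomials have distinct weights. Hence each nonzero polynomial has a unique leading term, and $\deg_\varphi(fg)=\deg_\varphi f+\deg_\varphi g$.

\begin{lemma}\label{lem:cancel}
Let $w,v\in W$. Then $w\sim_2 v$ if and only if
\[
\deg_\varphi(P_w-P_v)<\deg_\varphi P_w\quad\mbox{for every generic }\varphi.
\]
\end{lemma}

\begin{proof}
First, $w\sim_2v$ holds as soon as $\varphi(w)=\varphi(v)$ for all generic $\varphi$. Indeed, the entries of $\varphi(w)$ and $\varphi(v)$ depend continuously on those of $\varphi(a)$ and $\varphi(b)$ in $[-\infty,\infty)$, so by density the equality extends to all real $\xi,\eta,\sigma,\tau$. It survives adding one constant to all entries of $\varphi(a)$ and another to all entries of $\varphi(b)$, because $w$ and $v$ have the same letter counts. This covers all matrices that are finite on and above the diagonal, and these are dense in $\ut{2}$.

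Now let $\varphi$ be generic. The diagonals of $\varphi(w)$ and $\varphi(v)$ agree. If a prefix ends at $(i,j)$, its matrix has upper left entry $i\xi+j\eta$. Appending $a$ or $b$ therefore replaces the corner entry by its maximum with $i\xi+j\eta+\sigma$ or $i\xi+j\eta+\tau$, which is the weight of the new step. So $\varphi(w)_{12}=\deg_\varphi P_w$. Thus $\varphi(w)=\varphi(v)$ exactly when $P_w$ and $P_v$ have the same leading monomial. As both leading coefficients are $1$, this is equivalent to the stated inequality.
\end{proof}

\section{Identities on two letters}\label{sec:main}
Put $K=P_{ba}-P_{ab}=t+sy-s-tx$.

\begin{lemma}\label{lem:factor}
For $w,v\in W$,
\[
P_w-P_v=K\Bigg(\sum_{(i,j)\in D(w)}x^iy^j-\sum_{(i,j)\in D(v)}x^iy^j\Bigg).
\]
\end{lemma}

\begin{proof}
Replacing a factor $ab$ that starts at $(i,j)$ by $ba$ adds the cell $(i,j)$ to $D(w)$ and adds $Kx^iy^j$ to $P_w$. Every word of $W$ arises from $a^{\ell_a}b^{\ell_b}$ by such replacements, so $P_w-K\sum_{(i,j)\in D(w)}x^iy^j$ does not depend on $w$.
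\end{proof}

Say that a cell $(i,j)$ is \emph{free} for $w$ if $\deg_\varphi(Kx^iy^j)<\deg_\varphi P_w$ for every generic $\varphi$, and let $F(w)$ be the set of these cells.

\begin{proposition}\label{prop:free}
Let $w,v\in W$. Then $w\sim_2v$ if and only if $D(w)\sd D(v)\subseteq F(w)$.
\end{proposition}

\begin{proof}
The monomials that survive in the bracket of Lemma \ref{lem:factor} are those indexed by $D(w)\sd D(v)$. Since degrees add, every generic $\varphi$ satisfies
\[
\deg_\varphi(P_w-P_v)=\max_{(i,j)\in D(w)\sd D(v)}\deg_\varphi(Kx^iy^j),
\]
where $\max\emptyset=-\infty$. Now apply Lemma \ref{lem:cancel}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:structural}}]
If $w\preceq u\preceq v$, or if $u$ is $w\vee v$ or $w\wedge v$, then $D(w)\cap D(v)\subseteq D(u)\subseteq D(w)\cup D(v)$. Together with Proposition \ref{prop:free}, this gives
\[
D(w)\sd D(u)\ \subseteq\ D(w)\sd D(v)\ \subseteq\ F(w),
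\]
and so $w\sim_2u$.
\end{proof}

\begin{remark}
Applied to a single generic $\varphi$, the same argument proves Theorem~\ref{thm:structural} with $w\sim_2v$ replaced by the relation $\varphi(w)=\varphi(v)$. This can fail for other morphisms. For $(\xi,\eta,\sigma,\tau)=(1,-1,0,-\infty)$, the words $abba$ and $baab$ both have corner entry $0$, while their join $baba$ has corner entry $-1$.
\end{remark}

\section{Computing equivalence classes}\label{sec:classes}
Throughout this section we fix $w\in W$, with polygons $A$ and $B$. Either polygon may be a segment or a point.

\subsection{Free cells and polygons}
We begin by locating the free cells.

\begin{lemma}\label{lem:polygons}
A cell $(i,j)$ is free for $w$ if and only if it satisfies \eqref{eqn:free}.
\end{lemma}

\begin{proof}
The monomials of $Kx^iy^j$ are $sx^iy^j$, $sx^iy^{j+1}$, $tx^iy^j$ and $tx^{i+1}y^j$. By the symmetry between the letters, it is enough to prove that, for a pair $p=(p_1,p_2)$ of non-negative integers and $m=sx^{p_1}y^{p_2}$,
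\[
p\in A^\circ\quad\Longleftrightarrow\quad\deg_\varphi m<\deg_\varphi P_w\mbox{ for every generic }\varphi.
\]
Write $\lambda(q)=\xi q_1+\eta q_2$. Suppose that $p\in A^\circ$ and that $\varphi$ is generic. The maximum of $\lambda$ on $A$ is attained at a vertex $q$. Since $q\neq p$ and $\lambda$ is injective on $\mathbb{Z}^2$, we have $\lambda(q)>\lambda(p)$. So the term $sx^{q_1}y^{q_2}$ of $P_w$ is heavier than $m$.

Suppose instead that $p\notin A^\circ$. Then $p$ lies outside the convex hull of the starting points $q\neq p$ of East steps of $w$, so we can choose $\xi,\eta$ with $\lambda(p)>\lambda(q)$ for all these $q$. If $\sigma-\tau$ is large, then $m$ is heavier than every term of $P_w$ different from $m$. These finitely many strict inequalities persist under a small perturbation that makes $\varphi$ generic, and then $\deg_\varphi m\geq\deg_\varphi P_w$.
\end{proof}

\begin{example}
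Let $w=abba\;ab\;abba$. Then $A$ has vertices $(0,0)$, $(3,3)$, $(4,5)$, $(1,2)$, and $B$ has vertices $(1,0)$, $(4,3)$, $(4,4)$, $(1,1)$. Hence
\begin{align*}
A^\circ\cap\mathbb{Z}^2&=\{(1,1),(2,2),(2,3),(3,4)\},\\
B^\circ\cap\mathbb{Z}^2&=\{(2,1),(2,2),(3,2),(3,3)\},
\end{align*}
and $F(w)=\{(2,2)\}$. The only other word in the class of $w$ is therefore $abba\;ba\;abba$. This is Adjan's identity.
\end{example}

\subsection{The least and greatest words}
In column $i$, move down and up from the path of $w$ for as long as the cells crossed are free. The heights reached are
\begin{align*}
g_i&=\max\{j\leq\alpha_i^w:(i,j-1)\notin F(w)\},\\
h_i&=\min\{j\geq\alpha_i^w:(i,j)\notin F(w)\},
\end{align*}
where $j$ ranges over the integers. Thus $0\leq g_i\leq\alpha^w_i\leq h_i\leq\ell_b$. Define
\begin{equation}\label{eqn:minmax}
\underline{\alpha}_i=\max_{k\leq i}g_k,\qquad\overline{\alpha}_i=\min_{k\geq i}h_k.
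\end{equation}
We show that these are the heights of the least and greatest words in the class of $w$.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:cells}}]
The first assertion combines Proposition \ref{prop:free} and Lemma \ref{lem:polygons}. Read column by column, Proposition \ref{prop:free} says that
\[
w\sim_2v\quad\Longleftrightarrow\quad g_i\leq\alpha_i^v\leq h_i\mbox{ for all }i.
\]
If $w\sim_2v$, then $\alpha_i^v\leq\alpha_k^v\leq h_k$ for all $k\geq i$, so $\alpha_i^v\leq\overline{\alpha}_i$. Taking $v=w$ gives $g_i\leq\overline{\alpha}_i\leq h_i$. Since $\overline{\alpha}$ is non-decreasing, it is the height sequence of a word in the class, and this word is the greatest. Reversing the inequalities gives the statement for $\underline{\alpha}$.

For the running time, let $\ell=\ell_a+\ell_b$. The starting points of the steps come in lexicographic order, so $A$ and $B$ can be found in $O(\ell)$ operations by the monotone chain algorithm \cite{A79}, which computes the convex hull of sorted planar points in linear time. One traversal of each boundary gives the sections of $A^\circ$ and $B^\circ$ along the vertical lines with abscissae $0,\ldots,\ell_a$. Each section is an interval, possibly empty, since a removed vertex can only be an endpoint. By \eqref{eqn:free}, the free cells of column $i$ correspond to the integers in an intersection of four intervals, so $g_i$ and $h_i$ cost $O(1)$ operations each. One pass in each direction then evaluates \eqref{eqn:minmax}.
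\end{proof}

\section{Summary}\label{sec:summary}
Two words of $W(\ell_a,\ell_b)$ form an identity for $\ut{2}$ exactly when the leading terms of their polynomials cancel for all generic weights. Because the difference of the polynomials factorises over the cells between the two paths, this is a condition on each cell separately. The Structural Theorem follows at once, and the least and greatest words of a class are obtained as a running maximum and a running minimum.

\end{document}
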